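# THE POISSON PARTITION CALCULUS FROM VOID PROBABILITIES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the partition disintegration of a Poisson random measure, the main result of James [*Ann. Statist.* **33** (2005) 1771–1799]. The two sides are evaluated on sets that fix a pattern of ties, confine the distinct values to disjoint regions and require one further region to be empty. On such sets the identity reduces to the product rule for the mean of independent variables. This one evaluation gives the conditional law of the random measure together with the partition and urn forms of its moment measure. It uses no induction, no one-point Palm formula, no series expansion of the Poisson law and no Laplace functional. The posterior distributions of James for discrete random probabilities and Lévy moving averages are then recovered.

**1. Introduction.** Let $\nu$ be a sigma-finite nonatomic measure on a Polish space $\mathcal W$. Fix Borel sets $K_l\uparrow\mathcal W$ of finite measure, and call a Borel set *bounded* if it lies in some $K_l$. When $\nu$ is finite on balls, the choice of concentric balls gives the word its usual meaning. A Poisson random measure $N$ with mean $\nu$ is a random counting measure whose counts on disjoint bounded sets $A_1,\dots,A_r$ are independent Poisson variables with means $\nu(A_1),\dots,\nu(A_r)$. We write $\mathcal P(dN|\nu)$ for its law and $E$ for the corresponding expectation. The definition and monotone approximation give, for measurable $f:\mathcal W\to[0,\infty]$,

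$$
\mathcal L_N(f|\nu):=E\big[e^{-N(f)}\big]=\exp\Big(-\int(1-e^{-f})\,d\nu\Big). \tag{1}
$$

Almost surely $N$ has no multiple points (see Proposition 5.1). We therefore take the state space $\mathcal M$ to consist of the subsets of $\mathcal W$ that have finitely many points in each bounded set. Such a subset is identified with its counting measure, and $\mathcal M$ carries the sigma-field generated by the counts. The *void event* of a bounded set $B$ is

$$
V_B=\{N\in\mathcal M:N(B)=0\}.
$$

The posterior calculus of James [6, 7] rests on a disintegration of the measure $[\prod_{i=1}^nN(dW_i)]\mathcal P(dN|\nu)$ according to the ties among $W_1,\dots,W_n$. This is Proposition 2.2 of [7]. Its proof there starts from the one-point formula of Mecke [9] and exponential tilting. It proceeds by one induction on conditional Laplace functionals and a second on partitions. Related moment identities were obtained by Privault [11] from Skorohod integrals, and by Decreusefond and Flint [5] by induction.

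The shortest earlier route known to us is that of Bogdan, Rosiński, Serafin and Wojciechowski ([1], Section 2); compare Last and Penrose ([8], Chapter 4). There one proves Mecke's formula, iterates it to obtain its multivariate version, and sorts tuples by their ties. The iteration can be traded for a count inside the series expansion of the Poisson law, as in [3] for finite processes. An extension to infinite $\nu$ is then still needed.

The proof given here replaces Mecke's formula and its iteration by the observation that, for disjoint bounded $A_1,\dots,A_r$ and any bounded $B$,

$$
E\Big[I_{V_B}\prod_{j=1}^rN(A_j)\Big]
=E\Big[I_{V_B}\prod_{j=1}^rN(A_j\setminus B)\Big]
=\mathcal P(V_B|\nu)\prod_{j=1}^r\nu(A_j\setminus B). \tag{2}
$$

The first equality holds because $N$ has no points in $B$ on $V_B$. The second holds because $B,A_1\setminus B,\dots,A_r\setminus B$ are disjoint. We show that (2) is already the full disintegration, evaluated on a class of sets that determines it.

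The ingredients are classical. That void events determine the law of a simple point process is due to Rényi [12] and Mönch [10]. Their use for a *single* point, the case $r=1$ of (2), is the textbook proof of Slivnyak's theorem in Chiu, Stoyan, Kendall and Mecke ([2], Chapter 4), and this is the closest precedent for our argument. Products of disjoint sets are the usual means of identifying factorial moment measures [4]. Our contribution is to combine these devices so that every $n$, every pattern of ties and the urn formula are settled by the same evaluation.

Section 2 states the calculus. Sections 3 and 4 derive the posterior theorems of [7], whose numbering we retain. Section 5 contains the proof of Proposition 2.2 and uses nothing from Sections 2–4 except the statement to be proved.

1.1. *Ties, partitions and the urn.* A vector $\mathbf W\in\mathcal W^n$ determines a partition $\mathbf p=\{C_1,\dots,C_{n(\mathbf p)}\}$ of $\{1,\dots,n\}$, in which two indices share a cell when their coordinates are equal. Order the cells by their least elements. Let $e_j=|C_j|$, and let $W_j^*$ be the common value on $C_j$. We identify $\mathbf W$ with $(\mathbf W^*,\mathbf p)$.

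Two measures on $\mathcal W^n$ will appear. The *partition measure*, abbreviated $\prod_j\nu(dW_j^*)$, is defined by

$$
\int F\,d\Pi=\sum_{\mathbf p}\int F(\mathbf W^*,\mathbf p)\prod_{j=1}^{n(\mathbf p)}\nu(dW_j^*). \tag{3}
$$

The integrals on the right run over tuples of distinct points. The other tuples form a null set, since $\nu$ is nonatomic. The *urn measure* is

$$
U(d\mathbf W)=\nu(dW_1)\prod_{i=2}^n\Big[\nu(dW_i)+\sum_{j=1}^{n(\mathbf p_{i-1})}\delta_{W_j^*}(dW_i)\Big], \tag{4}
$$

where $\mathbf p_{i-1}$ is the partition determined by $W_1,\dots,W_{i-1}$.

Finally, set $N_n^*=N\cup\{W_1,\dots,W_n\}$, and let $\mathcal P(dN|\nu,\mathbf W)$ be its law when $\mathbf W$ is fixed and $N$ has law $\mathcal P(dN|\nu)$. A fixed point almost surely does not belong to $N$. Hence

$$
N_n^*=N+\sum_{j=1}^{n(\mathbf p)}\delta_{W_j^*}\quad\text{almost surely}, \tag{5}
$$

and this law has Laplace functional $\mathcal L_N(f|\nu)\prod_je^{-f(W_j^*)}$.

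**2. The partition calculus.** The calculus consists of a change of measure, a disintegration and their combination. The first is also a statement about void events.

PROPOSITION 2.1. *If $f\ge0$ is measurable and $\int(1-e^{-f})\,d\nu<\infty$, then*

$$
e^{-N(f)}\mathcal P(dN|\nu)=\mathcal L_N(f|\nu)\,\mathcal P(dN|e^{-f}\nu).
$$

PROOF. Apply (1) to the function that equals $\infty$ on $B$ and $f$ elsewhere. This gives

$$
E\big[e^{-N(f)}I_{V_B}\big]=\mathcal L_N(f|\nu)\exp\Big(-\int_Be^{-f}d\nu\Big).
$$

The two finite measures thus agree on all void events, including $V_\emptyset=\mathcal M$. By Proposition 5.1(i) and the $\pi$–$\lambda$ theorem they are equal. □

The main result is the following. Its proof is given in Section 5.

PROPOSITION 2.2. *Let $N$ be a Poisson random measure with sigma-finite nonatomic mean $\nu$, and let $n\ge1$. The moment measure $M(d\mathbf W|\nu)=E[\prod_{i=1}^nN(dW_i)]$ equals both the partition measure* (3) *and the urn measure* (4). *Moreover,*

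$$
\Big[\prod_{i=1}^nN(dW_i)\Big]\mathcal P(dN|\nu)=\mathcal P(dN|\nu,\mathbf W)\prod_{j=1}^{n(\mathbf p)}\nu(dW_j^*).
$$

*That is, for every measurable $g:\mathcal W^n\times\mathcal M\to[0,\infty]$,*

$$
E\int g(\mathbf W,N)\prod_{i=1}^nN(dW_i)=\int E\big[g(\mathbf W,N_n^*)\big]\,M(d\mathbf W|\nu). \tag{6}
$$

Integrable $g$ are covered by taking positive and negative parts.

PROPOSITION 2.3. *For $f$ as in Proposition* 2.1,

$$
\Big[\prod_{i=1}^nN(dW_i)\Big]e^{-N(f)}\mathcal P(dN|\nu)
=\mathcal L_N(f|\nu)\,\mathcal P(dN|e^{-f}\nu,\mathbf W)\prod_{j=1}^{n(\mathbf p)}e^{-f(W_j^*)}\nu(dW_j^*).
$$

PROOF. Proposition 2.1 replaces the mean by $e^{-f}\nu$. This measure is again sigma-finite and nonatomic, so Proposition 2.2 applies to it. □

**3. Posterior analysis of discrete random probabilities.** Let $h>0$ be a measurable function on $\mathcal W\times\mathcal M$ such that $P(dw)=h(w,N)N(dw)$ is almost surely a probability measure. Given $N$, let $W_1,\dots,W_n$ be i.i.d. with law $P$. Define

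$$
H(\mathbf W,N)=\prod_{j=1}^{n(\mathbf p)}h(W_j^*,N_n^*)^{e_j},\qquad
\psi_n(\mathbf W)=\int H(\mathbf W,N)\,\mathcal P(dN|\nu).
$$

THEOREM 3.1. *Put $\pi^*(dN|\mathbf W)=\psi_n(\mathbf W)^{-1}H(\mathbf W,N)\mathcal P(dN|\nu)$.*

(i) *The posterior law of $N$ given $\mathbf W$ is the law of $N_n^*$ under $\pi^*$.*

(ii) *The posterior law of $P$ is the law of $h(w,N_n^*)N_n^*(dw)$ under $\pi^*$.*

(iii) *The marginal law of $\mathbf W$ is $\psi_n(\mathbf W)\prod_j\nu(dW_j^*)$. The exchangeable partition probability function* (EPPF) *is its integral over $\mathbf W^*$ with $\mathbf p$ fixed.*

PROOF. The joint law of $(\mathbf W,N)$ is $[\prod_ih(W_i,N)N(dW_i)]\mathcal P(dN|\nu)$. By (6), the integral of a measurable $g\ge0$ under this law equals

$$
\int\!\!\int g(\mathbf W,N_n^*)\,H(\mathbf W,N)\,\mathcal P(dN|\nu)\,M(d\mathbf W|\nu).
$$

Functions of $\mathbf W$ alone give (iii). In particular, $0<\psi_n(\mathbf W)<\infty$ almost surely. Dividing and multiplying by $\psi_n$ gives (i). Statement (ii) follows because $P$ is a function of $N$. □

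3.1. *Models built from completely random measures.* Take $\mathcal W=(0,\infty)\times\mathcal Y$ with $\mathcal Y$ Polish, and $\nu(ds,dy)=\rho(ds|y)\eta(dy)$. Assume that $\min(s,1)$ is $\nu$-integrable over $(0,\infty)\times B$ for each ball $B\subset\mathcal Y$, and set $\mu(dy)=\int sN(ds,dy)$. Let $q>0$ be measurable and such that $P_\mu(dy)=q(y,\mu)\mu(dy)$ is a probability measure.

A sample $\mathbf Y$ from $P_\mu$ is obtained by drawing pairs $W_i=(J_i,Y_i)$ from $s\,q(y,\mu)N(ds,dy)$ and discarding the $J_i$. Write $W_j^*=(J_j^*,Y_j^*)$ and

$$
\mu_n^*=\mu+\sum_jJ_j^*\delta_{Y_j^*},\qquad
\phi_n(\mathbf J,\mathbf Y)=\int\prod_jq(Y_j^*,\mu_n^*)^{e_j}\,\mathcal P(dN|\nu).
$$

Here and in Section 4, $\mathbf p$ records the ties among the pairs. When $\eta$ is nonatomic, the $Y_j^*$ are distinct outside a null set, so conditioning on $(\mathbf Y^*,\mathbf p)$ is the same as conditioning on $\mathbf Y$.

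THEOREM 3.2. (i) *Given $(\mathbf J,\mathbf Y)$, the posterior laws of $N$, $\mu$ and $P_\mu$ are the laws of $N_n^*$, $\mu_n^*$ and $q(y,\mu_n^*)\mu_n^*(dy)$ under*

$$
\phi_n(\mathbf J,\mathbf Y)^{-1}\Big[\prod_jq(Y_j^*,\mu_n^*)^{e_j}\Big]\mathcal P(dN|\nu).
$$

(ii) *The posterior laws given $(\mathbf Y^*,\mathbf p)$ are obtained by mixing these over the conditional law of $\mathbf J^*$, which is proportional to $\phi_n(\mathbf J,\mathbf Y)\prod_j(J_j^*)^{e_j}\rho(dJ_j^*|Y_j^*)$.*

(iii) *The law of $(\mathbf Y^*,\mathbf p)$ is the integral over $\mathbf J^*$ of*

$$
\phi_n(\mathbf J,\mathbf Y)\prod_j(J_j^*)^{e_j}\rho(dJ_j^*|Y_j^*)\,\eta(dY_j^*). \tag{7}
$$

*A further integration over $\mathbf Y^*$ gives the* EPPF.

PROOF. Apply Theorem 3.1 with $h(s,y,N)=s\,q(y,\mu)$, for which $\psi_n=\phi_n\prod_j(J_j^*)^{e_j}$. The powers of $J_j^*$ cancel in $\pi^*$, which gives (i). The law of $(\mathbf J^*,\mathbf Y^*,\mathbf p)$ is (7), which gives (ii) and (iii). □

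**4. Lévy moving averages under a multiplicative intensity likelihood.** Keep $\mu$ as in Section 3.1, and let $\lambda(x)=\int k(x|y)\mu(dy)$ for a measurable kernel $k\ge0$. Consider the likelihood

$$
e^{-\mu(g_m)}\prod_{i=1}^n\lambda(X_i),
$$

where $g_m\ge0$ is a measurable function determined by the data. Put $f(s,y)=s\,g_m(y)$ and $\kappa_e(y)=\int s^ee^{-sg_m(y)}\rho(ds|y)$. For a cell $C$, define the measure

$$
a_C(dy)=\Big[\prod_{i\in C}k(X_i|y)\Big]\kappa_{|C|}(y)\,\eta(dy).
$$

As in [7], the $\kappa_e$ are assumed finite. We also assume that the likelihood has a finite positive prior mean, so that the posterior is defined.

THEOREM 4.1. *The posterior distribution given $\mathbf X$ is generated by the following steps.*

(i) *Draw $\mathbf p$ with probability proportional to $\prod_ja_{C_j}(\mathcal Y)$.*

(ii) *Given $\mathbf p$, draw the $Y_j^*$ independently from the laws $a_{C_j}/a_{C_j}(\mathcal Y)$.*

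(iii) *Given $(\mathbf Y^*,\mathbf p)$, draw the $J_j^*$ independently from the laws*

$$
\kappa_{e_j}(Y_j^*)^{-1}s^{e_j}e^{-sg_m(Y_j^*)}\rho(ds|Y_j^*).
$$

(iv) *Independently, draw a Poisson random measure $N_f$ with mean $e^{-f}\nu$, and put $\mu_f(dy)=\int sN_f(ds,dy)$.*

*Then $N$, $\mu$ and $\lambda$ are distributed a posteriori as*

$$
N_f+\sum_j\delta_{(J_j^*,Y_j^*)},\qquad
\mu_f+\sum_jJ_j^*\delta_{Y_j^*},\qquad
\int k(\cdot|y)\mu_f(dy)+\sum_jJ_j^*k(\cdot|Y_j^*).
$$

PROOF. Write each $\lambda(X_i)$ as an integral against $N$, and retain the variables of integration. The posterior law of $(\mathbf J,\mathbf Y,N)$ is then proportional to

$$
\Big[\prod_{i=1}^nJ_i\,k(X_i|Y_i)\,N(dJ_i,dY_i)\Big]e^{-N(f)}\mathcal P(dN|\nu).
$$

This measure is nonzero, so $\mathcal L_N(f|\nu)>0$ and Proposition 2.3 applies. Up to that constant, the measure equals

$$
\mathcal P(dN|e^{-f}\nu,\mathbf W)\prod_{j=1}^{n(\mathbf p)}\Big[\prod_{i\in C_j}k(X_i|Y_j^*)\Big](J_j^*)^{e_j}e^{-J_j^*g_m(Y_j^*)}\rho(dJ_j^*|Y_j^*)\,\eta(dY_j^*).
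$$

The first factor is a probability law, and by (5) it gives (iv) and the representation of $N$. The rest is a product over cells. Normalizing it successively in $\mathbf J^*$, $\mathbf Y^*$ and $\mathbf p$ gives (iii), (ii) and (i). The formulas for $\mu$ and $\lambda$ follow from that for $N$. □

**5. Proof of Proposition 2.2.** We need two standard facts about random point sets (see [8], Chapter 6). The usual argument is included so that the proof is complete.

Let $\mathcal D_l$ be the finite partition of $\mathcal W$ generated by the first $l$ members of a countable base. These partitions are nested, and any finitely many distinct points lie in different cells once $l$ is large.

PROPOSITION 5.1. (i) *The void events are closed under intersection and generate the sigma-field of $\mathcal M$.*

(ii) *A Poisson random measure with nonatomic mean almost surely has no multiple points.*

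PROOF. For bounded $A$, the sum $S_l=\sum_{D\in\mathcal D_l}I\{N(A\cap D)>0\}$ increases to the number $S$ of distinct points of $N$ in $A$. On $\mathcal M$ this number is $N(A)$, so the void events generate the counts. Since $V_B\cap V_{B'}=V_{B\cup B'}$, (i) follows.

For (ii), the inequality $t-1+e^{-t}\le t^2$ gives

$$
0\le E[N(A)-S]\le E[N(A)-S_l]\le\sum_{D\in\mathcal D_l}\nu(A\cap D)^2 .
$$

The last sum decreases to the $\nu\otimes\nu$-measure of the diagonal of $A\times A$, which is zero. Now take $A=K_1,K_2,\dots$. □

PROOF OF PROPOSITION 2.2. For a partition $\mathbf p$ with $r$ cells and disjoint bounded sets $A_1,\dots,A_r$, define the *box*

$$
R=\{\mathbf W:\ \mathbf W\text{ has partition }\mathbf p\text{ and }W_j^*\in A_j\text{ for all }j\}.
$$

Let $L$ be either $\Pi$ or $U$. Then, for $N\in\mathcal M$,

$$
N^{\otimes n}(R)=\prod_{j=1}^rN(A_j),\qquad L(R)=\prod_{j=1}^r\nu(A_j). \tag{8}
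$$

The first formula counts the ways to choose one point of $N$ from each $A_j$. For $\Pi$, the second is the definition (3). For $U$, read the factors of (4) in order. The first index of $C_j$ contributes $\nu(A_j)$, because no earlier coordinate lies in $A_j$. Each later index of $C_j$ contributes $\nu(\{W_j^*\})+1=1$.

We compare two measures on $\mathcal W^n\times\mathcal M$:

$$
Q(d\mathbf W,dN)=N^{\otimes n}(d\mathbf W)\,\mathcal P(dN|\nu),\qquad
Q'(d\mathbf W,dN)=\mathcal P(dN|\nu,\mathbf W)\,L(d\mathbf W).
$$

The set $N\cup\{W_1,\dots,W_n\}$ misses $B$ exactly when $N$ misses $B$ and every $W_j^*$ lies outside $B$. By Proposition 5.1(i), this shows that $N_n^*$ is jointly measurable in $(\mathbf W,N)$. It also shows that $Q'(R\times V_B)$ is $\mathcal P(V_B|\nu)$ times the $L$-measure of the box with sides $A_j\setminus B$. Hence, by (8) and (2),

$$
Q'(R\times V_B)=\mathcal P(V_B|\nu)\prod_{j=1}^r\nu(A_j\setminus B)
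=E\Big[I_{V_B}\prod_{j=1}^rN(A_j)\Big]=Q(R\times V_B). \tag{9}
$$

Fix a box $R_0$, and consider the sets $R\times V_B$ where $R$ has the same partition as $R_0$ and its sides are contained in those of $R_0$. These sets are closed under intersection. They include $R_0\times\mathcal M$, which has finite mass, and by Proposition 5.1(i) they generate its sigma-field. By (9) and the $\pi$–$\lambda$ theorem, $Q=Q'$ on $R_0\times\mathcal M$.

The countably many boxes with sides of the form $D\cap K_l$, $D\in\mathcal D_l$, $l\ge1$, cover $\mathcal W^n$. Therefore $Q=Q'$. Taking the marginal in $\mathbf W$ gives $M(\cdot|\nu)=L$ for both choices of $L$, and the equality $Q=Q'$ is then (6). □

REMARK 1. The Poisson probabilities enter this section only through Proposition 5.1(ii), and the value of $\mathcal P(V_B|\nu)$ is never needed. The same proof therefore gives (6), with $M=\Pi$ and $N_n^*=N\cup\{W_1,\dots,W_n\}$, for every random element of $\mathcal M$ whose counts on disjoint sets are independent and whose mean $\nu$ is finite on bounded sets. Here $\nu$ may have atoms, provided (3) is integrated over distinct points only. Independent Bernoulli variables on a countable set are an example.
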